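\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\row}[1]{\|#1\|_{2,\infty}}
\newcommand{\rmax}{r_{\max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{algorithm}[theorem]{Algorithm}

\title{Exact recovery of a noisy matrix from few entries:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In noisy matrix completion, one sees a few random entries of a low rank matrix $A$, each corrupted by noise, and wants to find $A$.

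Tran and Vu showed that if $A$ is incoherent and has finite precision, then one truncated SVD, followed by rounding, recovers $A$ exactly. They assume nothing about the condition number or the gaps between the singular values. Their proof rests on a combinatorial expansion of contour integrals and on a count of walks in a graph.

We give a short proof which needs neither. Its deterministic part expands one product, $(A+E)B(A+E)$, where $E$ is the noise and $B$ is the pseudoinverse of the truncated SVD. Its random part is a leave-one-out induction of a few lines. The proof also allows a smaller sampling density: when the other parameters are bounded, the factor $\log^{10}N$ becomes $\log^2N$. The same argument leads to an elementary proof of the infinity norm Davis--Kahan--Wedin theorem of Tran and Vu.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $A\in\R^{m\times n}$ be an unknown matrix of small rank. Each position $(i,j)$ is put in a set $\Omega$ independently with probability $p$. We receive $\Omega$ and the matrix $A_{\Omega,Z}$, which agrees with $A+Z$ on $\Omega$ and vanishes elsewhere. Here $Z$ is random noise. If the entries of $A$ are integer multiples of a known number $\eps_0$, then any estimate with error below $\eps_0/2$ in every entry can be rounded to $A$. Exact recovery is therefore a question about approximation in the infinity norm.

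B.~Tran and Vu \cite{TV} proved that a truncated singular value decomposition (SVD) of the rescaled sample is such an estimate. The purpose of this paper is to give a short proof of their theorem.

\subsection{Parameters and notation}

\begin{itemize}
\item We put $N:=\max\{m,n\}\ge2$ and $d:=\min\{m,n\}$. Logarithms are natural, and $C,c$ denote positive universal constants.

\item $A$ has rank $r\ge1$ and SVD $A=U\Sigma V^T=\sum_{i\le r}\sigma_iu_iv_i^T$. Singular values are listed in decreasing order and padded with zeros. For a set $S$ of indices, $A_S:=\sum_{i\in S}\sigma_iu_iv_i^T$, and $A_s:=A_{[s]}$. The same objects for $\tilde A$ and $\hat A$ carry a tilde and a hat.

\item $\|X\|$ and $\|X\|_F$ are the spectral and Frobenius norms, $\|X\|_\infty$ is the largest absolute value of an entry, and $\row{X}$ is the largest Euclidean length of a row. We often use
\begin{equation}\label{eq:norms}
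\row{X}\le\|X\|,\quad \row{XM}\le\row{X}\|M\|,\quad
\|XMY^T\|_\infty\le\row{X}\|M\|\row{Y}.
\end{equation}

\item The coherence of $A$ is $\mu_0:=r^{-1}\max\{m\row{U}^2,\ n\row{V}^2\}\ge1$.
\end{itemize}

\subsection{A summary of existing approaches}

Three methods for bounding the infinity norm error of a truncated SVD are relevant here.

\begin{itemize}
\item \emph{Leaving one out.} Abbe, Fan, Wang and Zhong \cite{AFWZ} remove one row of the noise and compare the singular vectors before and after. Their bound depends on the condition number $\sigma_1/\sigma_r$. Bhardwaj and Vu \cite{BV} avoid the condition number, but assume gaps between consecutive singular values. Leave-one-out arguments have also been run along iterations \cite{ZB,DC} and applied to resolvents \cite{LWW}. Zhou and Chen \cite{ZC} use them inductively to bound rows of products that involve powers of the off-diagonal part of $EE^T$, for a noise matrix $E$.

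\item \emph{Series expansion.} Jain and Netrapalli \cite[Lemma 1]{JN} expand the perturbed eigenvectors in powers of the noise; see also \cite{EBW}. For symmetric matrices, they obtain an entrywise bound that involves neither the condition number nor a gap. The powers are controlled by a combinatorial moment computation in the style of \cite{EKYY}.

\item \emph{Contour expansion.} B.~Tran and Vu \cite{TV}, building on P.~Tran and Vu \cite{PTV}, write the error as a series of contour integrals. They bound the coefficients by a triple induction, and the powers of the noise by encoding and counting systems of walks. The recent row-wise bounds of \cite{MTVZ} also use a contour expansion.
\end{itemize}

Our proof borrows from all three. The reduction to the rows of products such as $(EE^T)^aU$ is the idea of \cite{JN,TV}. The closest precedent for our deterministic step is \cite{JN}, where the matrix that we call $ABA$ already appears. The closest precedent for our random step is \cite{ZC}. What we add is a short execution of both steps. One matrix identity replaces the contour expansion, and one rank-one update replaces the moment computation. Besides linear algebra and Chebyshev's inequality, we use only Bernstein's inequality and a standard bound on the spectral norm of a random matrix. The proof in \cite{TV} needs versions of these two as well.

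\subsection{New results: a short proof of exact recovery}

\subsubsection{The setting}

We work in the model of \cite{TV}.

\begin{setting}[Noisy completion]\label{set:main}
We know numbers $K_A$, $K_Z$ and $\rmax$ with the following properties, and we put $K:=K_A+K_Z$.
\begin{enumerate}
\item \emph{Entries:} $\|A\|_\infty\le K_A$.
\item \emph{Rank:} $r\le\rmax$.
\item \emph{Noise:} the entries of $Z$ are independent of each other and of $\Omega$. They have mean zero, and $\Ex|Z_{ij}|^l\le K_Z^l$ for every $l\ge1$.
\end{enumerate}
\end{setting}

Letting $l\to\infty$, we see that $|Z_{ij}|\le K_Z$ almost surely.

\subsubsection{The algorithm and the theorem}

\begin{algorithm}[\textbf{AR2} of \cite{TV}; see Remark \ref{rem:range}]\label{alg}\
\begin{enumerate}
\item Put $\hat p:=|\Omega|/(mn)$ and $\hat A:=\hat p^{-1}A_{\Omega,Z}$.
\item Let $s$ be the last index in $[\rmax]$ that passes the test
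\begin{equation}\label{eq:test}
\hat\sigma_s-\hat\sigma_{s+1}\ge20K\sqrt{\rmax(m+n)/\hat p},
\end{equation}
or $s=\rmax$ if none does.
\item Output $\hat A_s$, with its entries rounded to the nearest multiples of $\eps_0$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $C$ be a sufficiently large universal constant and let $\eps_0>0$. In Setting \ref{set:main}, assume:
\begin{itemize}
\item \emph{Large signal:} $\sigma_1\ge100rK\sqrt{\rmax N/p}$.
\item \emph{Sampling density:}
\begin{equation}\label{eq:density}
p\ge C\Bigl(\frac1m+\frac1n\Bigr)\max\Bigl\{\log^2N,\ \frac{r^2K^2}{\eps_0^2}\bigl(r^2\rmax\mu_0^2+\log^2N\bigr)\Bigr\}.
\end{equation}
\end{itemize}
Then $\|\hat A_s-A\|_\infty\le\eps_0/3$ with probability at least $1-6/N$. On this event, Algorithm \ref{alg} outputs $A$ whenever the entries of $A$ are integer multiples of $\eps_0$.
\end{theorem}

\subsubsection{Remarks}

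\begin{remark}[Comparison of the density bounds]
The main theorem of \cite{TV} (Theorem 1.5 there) has the same signal condition and the same conclusion. It assumes $\rmax\le\log^2N$ and
\[
p\ge C\Bigl(\frac1m+\frac1n\Bigr)\max\Bigl\{\log^{10}N,\ \frac{r^3K^2}{\eps_0^2}\bigl(\mu_0^2\log^4N+\log^6N\bigr)\Bigr\}.
\]
This implies \eqref{eq:density}, because $r\rmax\le\log^4N$. The condition for unrestricted $\rmax$ in \cite[Remark 1.8]{TV} also implies \eqref{eq:density}, up to the value of $C$. Indeed, the maximum in that condition is at least each of $\log^{10}N$, $r^4\rmax\mu_0^2K^2/\eps_0^2$ and $r^3K^2\eps_0^{-2}\log^6N$. So Theorem \ref{thm:main} contains both versions.
\end{remark}

\begin{remark}[The range of $s$]\label{rem:range}
As printed in \cite{TV}, the algorithm tests only the indices $s\le\rmax-1$. We will show that the last index passing the test lies in $[r]$. Hence, if $r<\rmax$, Theorem \ref{thm:main} holds for the printed algorithm too.

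If $r=\rmax$, the index $\rmax$ has to be tested, or the statement is false. To see this, take $m=n$ large, $p=1$, $Z=0$, $K=2$, $\eps_0=1$ and $r=\rmax=2$. Let $A$ be block diagonal, with one $\frac n2\times\frac n2$ block of twos and one of ones. Then $\sigma_1=n$, $\sigma_2=n/2$ and $\mu_0=1$, so the hypotheses hold. But the printed rule chooses $s=1$ and erases the second block. This is the only change we have made to the algorithm.
\end{remark}

\noindent\textbf{Plan of the paper.} Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. In Section \ref{sec:DK} we use the same tools to prove the general perturbation theorems of \cite{TV}. That section is not needed for recovery.

\section{Proof of the recovery guarantee}\label{sec:proof}

\subsection{Proof sketch}

We view the rescaled sample as $\tilde A=A+E$, in units where $\|E\|\le1$. Weyl's inequality bounds $\tilde A_s-A$ in the spectral norm. If this difference had the form $UMV^T$, then \eqref{eq:norms} would bound its entries at once. We will see that it has this form up to three explicit terms. These are controlled by the matrices
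\[
X_0:=U,\qquad Y_0:=V,\qquad X_{k+1}:=EY_k,\qquad Y_{k+1}:=E^TX_k.
\]
Call $E$ \emph{$(\alpha,\beta)$-flat} if $\|E\|\le1$ and, for all $k\ge0$,
\begin{equation}\label{eq:flat}
\row{X_k}\le2^k\alpha,\qquad\row{Y_k}\le2^k\beta.
\end{equation}
Given $\|E\|\le1$, it is enough to check \eqref{eq:flat} when $2^k<\sqrt N$. The reason is that $\|X_k\|,\|Y_k\|\le1$, while the case $k=0$ forces $\alpha,\beta\ge N^{-1/2}$.

The first lemma passes from the spectral norm to the infinity norm. It assumes no gap.

\begin{lemma}\label{lem:det}
Let $\tilde A=A+E$, where $E$ is $(\alpha,\beta)$-flat. Let $S$ be a set of indices with $\tilde\sigma_i\ge4$ for all $i\in S$. Then every matrix of the form $A'=UMV^T$ satisfies
\[
\|\tilde A_S-A'\|_\infty\le\row{U}\row{V}\,\|\tilde A_S-A'\|+22\alpha\beta.
\]
\end{lemma}

The second lemma says that random noise is flat.

\begin{lemma}\label{lem:ran}
There is a universal constant $c\in(0,1/2]$ with the following property. Let $0<\lambda\le c$, and let $E$ have independent entries with mean zero,
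\[
\Ex E_{ij}^2\le\frac1{9N}\qquad\text{and}\qquad|E_{ij}|\le\frac{\lambda}{3\log N}.
\]
Put $\gamma:=\sqrt{r(\log N)/N}$. With probability at least $1-5/N$, the matrix $E$ is $(\alpha,\beta)$-flat for
\[
\alpha:=2\bigl(\row{U}+\lambda\row{V}+\gamma\bigr),\qquad
\beta:=2\bigl(\row{V}+\lambda\row{U}+\gamma\bigr).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main} from the two lemmas}

Multiplying $A$, $Z$, $K_A$, $K_Z$ and $\eps_0$ by a common positive factor affects neither the statement nor the index $s$. So we may assume that
\begin{equation}\label{eq:units}
3K\sqrt{N/p}=1,\qquad\text{that is,}\qquad\frac1{\sqrt{mn}}=\frac{3K}{\sqrt{pd}}.
\end{equation}
Put $\tilde A:=p^{-1}A_{\Omega,Z}$, $E:=\tilde A-A$ and $\rho:=\hat p/p$, so that $\tilde A=\rho\hat A$. By \eqref{eq:density}, $pd\ge C\log^2N$.

\begin{enumerate}
\item \emph{The random events.} The entries of $E$ are independent with mean zero, and
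\[
\Ex E_{ij}^2\le\frac{K^2}p=\frac1{9N},\qquad|E_{ij}|\le\frac Kp=\frac1{3\sqrt{pN}}.
\]
Thus Lemma \ref{lem:ran} applies with $\lambda=(\log N)/\sqrt{pN}\le c\sqrt{d/N}$. Both $\lambda\row{U}$ and $\lambda\row{V}$ are at most $\sqrt{r\mu_0/N}$. Hence $\alpha\sqrt m$ and $\beta\sqrt n$ are at most $2\sqrt r\,(2\sqrt{\mu_0}+\sqrt{\log N})$, and
\[
\alpha\beta\le20r(\mu_0+\log N)/\sqrt{mn}.
\]
Next, $\rho$ has mean $1$ and variance at most $1/(pmn)$. By Chebyshev's inequality, with probability at least $1-1/N$ we have $|\rho-1|\le1/\sqrt{pd}\le1/8$. From now on, assume that this holds and that $E$ is $(\alpha,\beta)$-flat.

\item \emph{The spectral norm.} In terms of $\tilde A$, an index $i$ passes the test \eqref{eq:test} when
\[
\tilde\sigma_i-\tilde\sigma_{i+1}\ge t:=\tfrac{20}3\sqrt{\rho\,\rmax(m+n)/N}.
\]
Note that $6\le t\le10\sqrt{\rmax}$. By Weyl's inequality $\tilde\sigma_{r+1}\le1$, so no index above $r$ passes. The signal condition reads $\sigma_1\ge\frac{100}3r\sqrt{\rmax}$. It gives $\tilde\sigma_1-\tilde\sigma_{r+1}\ge\sigma_1-2\ge rt$, so some index in $[r]$ passes. Since $s$ is the last one that does,
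\[
\tilde\sigma_s\ge t\ge6,\qquad
\|\tilde A_s-A\|\le\tilde\sigma_{s+1}+1\le(r-s)t+2\le10r\sqrt{\rmax}.
\]

\item \emph{The infinity norm.} Put $D:=r(r\sqrt{\rmax}\,\mu_0+\log N)\ge1$. Lemma \ref{lem:det}, with $S=[s]$ and $A'=A$, gives $\|\tilde A_s-A\|_\infty\le450D/\sqrt{mn}$. By \eqref{eq:units},
\[
\|\hat A_s-A\|_\infty\le\frac{\|\tilde A_s-A\|_\infty+|\rho-1|K}{\rho}\le\frac{1600KD}{\sqrt{pd}}.
\]
By \eqref{eq:density}, this is at most $\eps_0/3$ when $C$ is large. \qed
\end{enumerate}

\subsection{The deterministic part: proof of Lemma \ref{lem:det}}\label{sec:det}

Let $B:=\sum_{i\in S}\tilde\sigma_i^{-1}\tilde v_i\tilde u_i^T$ be the pseudoinverse of $\tilde A_S$. Then $P:=\tilde AB$ and $Q:=B\tilde A$ are the orthogonal projections onto the spans of $(\tilde u_i)_{i\in S}$ and $(\tilde v_i)_{i\in S}$, and $B=QB=BP$. Since $\|B\|\le1/4$, the matrices $AB=P-EB$ and $BA=Q-BE$ have norm at most $5/4$. This is why the condition number never appears.

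Expanding $\tilde A=A+E$ in $P$ and in $Q=Q^T$, we get
\begin{equation}\label{eq:PQ}
P=UU^T(AB)+EQB,\qquad Q=VV^T(BA)^T+E^TPB^T.
\end{equation}
Hence, for any matrix $G$ of the appropriate width,
\[
\row{GQ}\le\tfrac54\row{GV}+\tfrac14\row{GE^TP},\qquad
\row{GP}\le\tfrac54\row{GU}+\tfrac14\row{GEQ}.
\]
Apply these in turn with $G=E,\ EE^T,\ EE^TE,\dots$ After $k$ steps the remainder is at most $4^{-k}$, so
\begin{equation}\label{eq:EQ}
\row{EQ}\le\frac54\sum_{k\ge0}4^{-k}\row{X_{k+1}}\le5\alpha,\qquad\text{and likewise}\qquad\row{E^TP}\le5\beta.
\end{equation}
Now write $\tilde A_S=(A+E)B(A+E)=ABA+F$, where
\[
F=U(U^TAB)(E^TP)^T+(EQ)(BAV)V^T+(EQ)B(E^TP)^T.
\]
We have $\|F\|\le\frac54+\frac54+\frac14\le3$. By \eqref{eq:norms} and \eqref{eq:EQ}, each of the three terms has infinity norm at most $\frac{25}4\alpha\beta$, so $\|F\|_\infty\le19\alpha\beta$. Finally, $ABA-A'=UM'V^T$ for a matrix $M'$ with $\|M'\|\le\|\tilde A_S-A'\|+3$. One more use of \eqref{eq:norms} proves the lemma. \qed

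\subsection{The random part: proof of Lemma \ref{lem:ran}}

We use two standard inequalities. Let the $m\times n$ matrix $E$ and the vector $g$ each have independent entries with mean zero, variance at most $\nu$ and absolute value at most $L$. For a universal constant $c_0>0$ and all $t\ge0$,
\begin{equation}\label{eq:opnorm}
\Pr\bigl(\|E\|>2.9\sqrt{\nu N}+t\bigr)\le(m+n)\exp(-c_0t^2/L^2).
\end{equation}
This is \cite[Corollary 3.12 and Remark 3.13]{BvH}, applied to $\left(\begin{smallmatrix}0&E\\E^T&0\end{smallmatrix}\right)$; any constant above $2\sqrt2$ could replace $2.9$. For a fixed matrix $Y$ with $q$ columns,
\begin{equation}\label{eq:bernstein}
\Pr\Bigl(\|g^TY\|>3\sqrt{\nu\log N}\,\|Y\|_F+3L(\log N)\row{Y}\Bigr)\le(q+1)N^{-4}.
\end{equation}
This is Bernstein's inequality \cite[Theorem 1.6]{Tropp} for the sum $\sum_jg_j\,e_j^TY$. Its variance parameter is at most $\nu\|Y\|_F^2$, and its terms have norm at most $L\row{Y}$.

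\begin{proof}[Proof of Lemma \ref{lem:ran}]
If $c$ is small, then \eqref{eq:opnorm} with $t=1/30$ shows that $\|E\|\le1$ with probability at least $1-1/N$.

Fix $i\in[m]$ and write $E=E'+e_ig^T$, where $g^T$ is the $i$th row of $E$. Define $Y_k'$ in the same way as $Y_k$, with $E'$ in place of $E$. Then $Y_k'$ is independent of $g$. By \eqref{eq:bernstein}, with probability at least $1-2N^{-3}$,
\begin{equation}\label{eq:loo}
\|g^TY_k'\|\le\sqrt{(\log N)/N}\,\|Y_k'\|_F+\lambda\row{Y_k'}.
\end{equation}
Assume that $\|E\|\le1$, that \eqref{eq:loo} holds for all $i$ and all $0\le k<N$, and that the corresponding bounds hold for the columns of $E$. This event has probability at least $1-5/N$. On it $\|E'\|\le1$ and $\|g\|\le1$. In particular $\|Y_k'\|_F\le\sqrt r$, so the first term on the right of \eqref{eq:loo} is at most $\gamma$.

We prove \eqref{eq:flat} for $k\le N$ by induction, which suffices. The case $k=0$ is clear. Suppose that it holds up to some $k<N$. Since $E^TE=E'^TE'+gg^T$ and $g^TY_l=e_i^TX_{l+1}$,
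\[
Y_0-Y_0'=0,\qquad Y_1-Y_1'=g\,e_i^TX_0,\qquad
Y_{l+2}-Y_{l+2}'=E'^TE'(Y_l-Y_l')+g\,e_i^TX_{l+1}.
\]
Therefore
\[
\|Y_k-Y_k'\|\le\|e_i^TX_{k-1}\|+\|e_i^TX_{k-3}\|+\cdots\le\tfrac23\,2^k\alpha.
\]
As $\lambda\le1/2$, the definitions of $\alpha$ and $\beta$ give $\gamma+\lambda\beta\le\alpha$. Now \eqref{eq:loo} yields
\begin{align*}
\|e_i^TX_{k+1}\|=\|g^TY_k\|
&\le\gamma+\lambda\row{Y_k'}+\|Y_k-Y_k'\|\\
&\le\gamma+\lambda\row{Y_k}+\tfrac32\|Y_k-Y_k'\|
\ \le\ \gamma+2^k\lambda\beta+2^k\alpha\ \le\ 2^{k+1}\alpha.
\end{align*}
This holds for every $i$. The same argument for $E^T$ gives $\row{Y_{k+1}}\le2^{k+1}\beta$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The Davis--Kahan--Wedin bound in the infinity norm}\label{sec:DK}

Tran and Vu deduce their recovery theorem from a deterministic perturbation theorem \cite[Theorem 3.2]{TV}. We did not need that result, but it is of interest in itself, since it allows gaps much smaller than $\|E\|$. We now derive it from the argument of Section \ref{sec:det}.

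\subsection{The statement}

For a nonempty set $S\subset[r]$, put $T:=[r]\setminus S$ and
\begin{gather*}
\sigma_S:=\min_{i\in S}\sigma_i,\qquad\Delta_S:=\min_{i\in S,\,j\in T}|\sigma_i-\sigma_j|,\\
x:=\|U^TEV\|_\infty,\qquad y:=\tfrac12\max_{i\ne j}\bigl(|u_i^TEE^Tu_j|+|v_i^TE^TEv_j|\bigr).
\end{gather*}
Here $\Delta_S=\infty$ if $T$ is empty, and $y=0$ if $r=1$. For $S=[s]$ we have $\Delta_S\ge\sigma_s-\sigma_{s+1}$. We write $U_S$, $V_S$, $\tilde V_S$, and so on, for the matrices of singular vectors indexed by $S$.

\begin{theorem}\label{thm:DK}
Let $\tilde A=A+E$, where $E$ is $(\alpha,\beta)$-flat. Suppose that
\begin{equation}\label{eq:DKcond}
\sigma_S\ge5,\qquad\Delta_S\ge4rx,\qquad\sigma_S\Delta_S\ge20r,
\end{equation}
and put
\[
R:=\frac1{\sigma_S}+\frac{rx}{\Delta_S}+\frac{ry}{\sigma_S\Delta_S}.
\]
Then
\[
\|\tilde V_S\tilde V_S^T-V_SV_S^T\|_\infty\le C\beta^2R,\qquad
\row{\tilde V_S\tilde V_S^T-V_SV_S^T}\le C\beta R.
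\]
The same bounds hold for the left singular vectors, with $\alpha$ in place of $\beta$. If $S=[s]$, then also
\[
\|\tilde A_s-A_s\|_\infty\le C\alpha\beta\,\sigma_sR.
\]
\end{theorem}

\noindent\textbf{The deterministic setting.} To obtain \cite[Theorem 3.2]{TV}, rescale so that $\|E\|=1$. The hypothesis of that theorem becomes $\sigma_S\ge8$, $\Delta_S\ge16rx$ and $\sigma_S\Delta_S\ge128r$, which implies \eqref{eq:DKcond}. Its parameters are
\[
\tau_1=r^{-1/2}\max_k\row{X_k},\qquad\tau_2=r^{-1/2}\max_k\row{Y_k},
\]
where $0\le k\le2\lfloor10\log(m+n)\rfloor+1$. By the observation after \eqref{eq:flat}, $E$ is $(\sqrt r\tau_1,\sqrt r\tau_2)$-flat. Our three bounds are then
\[
Cr\tau_2^2R,\qquad C\sqrt r\,\tau_2R,\qquad Cr\tau_1\tau_2\sigma_sR.
\]
These are the bounds of \cite{TV}, with $\sqrt r$ in place of $r$ in the second. (The statement in \cite{TV} prints $\tau_1$ in the two bounds for $V$; its proof has $\tau_2$, as here.)

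\medskip

\noindent\textbf{The random setting.} Let $E$ have independent entries with mean zero and $\Ex|E_{ij}|^l\le M^{l-2}\varsigma^l$ for all $l\ge2$, so that $|E_{ij}|\le M\varsigma$. Put $\bar x:=\varsigma(\sqrt{\log N}+M\|U\|_\infty\|V\|_\infty\log N)$. The hypotheses of the random version \cite[Theorem 3.3]{TV} imply
\[
M\le\frac{c\sqrt N}{\log N},\qquad\sigma_S\ge16\varsigma\sqrt N,\qquad\Delta_S\ge16r\bar x,\qquad\sigma_S\Delta_S\ge256r\varsigma^2N.
\]
Rescale so that $3\varsigma\sqrt N=1$. Apply Lemma \ref{lem:ran} with $\lambda=M(\log N)/\sqrt N$, and apply \eqref{eq:bernstein} with $q=1$ to each sum $u_i^TEv_j$. With probability $1-O(1/N)$, the matrix $E$ is $(\alpha,\beta)$-flat and $x\le3\bar x$. Then \eqref{eq:DKcond} holds and $y\le1$, so Theorem \ref{thm:DK} gives the random version. The parameters $\sqrt r\tau_1$ and $\sqrt r\tau_2$ of that version are at least constant multiples of $\alpha\log N$ and $\beta\log N$.

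\subsection{Proof of Theorem \ref{thm:DK}}

We first prove a bound in the spectral norm, of the type found in \cite{OVW,PTV}, directly from the singular vector equations. We then pass to the infinity norm as before.

Put $\theta:=1/(\sigma_S-1)$. By \eqref{eq:DKcond},
\begin{equation}\label{eq:theta}
\theta\le\frac5{4\sigma_S}\le\min\Bigl\{\frac14,\ \frac{\Delta_S}{16r},\ \frac{5R}4\Bigr\}.
\end{equation}
By Weyl's inequality, $\tilde\sigma_i\ge1/\theta\ge4$ for $i\in S$. So we can use $B$, $P$ and $Q=\tilde V_S\tilde V_S^T$ from Section \ref{sec:det}, now with $\|B\|\le\theta$. Put $P_0:=U_SU_S^T$ and $Q_0:=V_SV_S^T$.

\medskip

\noindent\textbf{Step 1: the singular values.} Let $t_i$ be the $i$th singular value of $U^T\tilde AV=\Sigma+U^TEV$. Then $|t_i-\sigma_i|\le\min\{1,rx\}$. The two matrices
\begin{align*}
\tilde A^T\tilde A-(U^T\tilde A)^T(U^T\tilde A)&=E^T(I-UU^T)E,\\
(U^T\tilde A)(U^T\tilde A)^T-(U^T\tilde AV)(U^T\tilde AV)^T&=U^TE(I-VV^T)E^TU
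\end{align*}
are positive semidefinite with norm at most $1$. Hence $t_i^2\le\tilde\sigma_i^2\le t_i^2+2$. For $i\in S$ this gives $0\le\tilde\sigma_i-t_i\le1/t_i\le\theta$, and so $|\tilde\sigma_i-\sigma_i|\le rx+\theta\le\Delta_S/2$. Consequently,
\begin{equation}\label{eq:sep}
|\tilde\sigma_i-\sigma_j|\ge\Delta_S/2\qquad\text{for all }i\in S,\ j\in T.
\end{equation}

\noindent\textbf{Step 2: the spectral norm.} We claim that
\begin{equation}\label{eq:spectral}
\|P-P_0\|\le CR,\qquad\|Q-Q_0\|\le CR.
\end{equation}
Put $h:=(\|U_T^TP\|_F^2+\|V_T^TQ\|_F^2)^{1/2}$. By \eqref{eq:PQ}, $\|(I-UU^T)P\|\le\theta$. Since $P$ and $P_0$ are orthogonal projections of equal rank, $\|P-P_0\|=\|(I-P_0)P\|\le h+\theta$. The same holds for $Q$, so it suffices to show $h\le CR$. We may assume that $T$ is nonempty.

For $i\in S$ and $j\in T$, the equations $\tilde A\tilde v_i=\tilde\sigma_i\tilde u_i$ and $\tilde A^T\tilde u_i=\tilde\sigma_i\tilde v_i$ give
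\[
\begin{pmatrix}\tilde\sigma_i&-\sigma_j\\-\sigma_j&\tilde\sigma_i\end{pmatrix}
\begin{pmatrix}u_j^T\tilde u_i\\v_j^T\tilde v_i\end{pmatrix}
=\begin{pmatrix}u_j^TE\tilde v_i\\v_j^TE^T\tilde u_i\end{pmatrix}.
\]
The symmetric matrix on the left has eigenvalues $\tilde\sigma_i\pm\sigma_j$. Take squared lengths, use \eqref{eq:sep}, and sum over $i$ and $j$. This gives
\begin{equation}\label{eq:h}
\tfrac12\Delta_Sh\le\|U_T^TEQ\|_F+\|V_T^TE^TP\|_F.
\end{equation}
By \eqref{eq:PQ},
\[
U_T^TEQ=(U_T^TEV)V^T(BA)^T+(U_T^TEE^TU)U^TPB^T+U_T^TEE^T(I-UU^T)PB^T.
\]
The first term has Frobenius norm at most $\frac54rx$, and the third at most $\sqrt r\theta^2$. In the second, split the entries $u_j^TEE^Tu_l$ of $U_T^TEE^TU$ into two groups. Those with $j\ne l$ are at most $2y$ in absolute value, so they contribute at most $2ry\theta$. Those with $j=l$ lie in $[0,1]$ and only rescale the rows of $U_T^TPB^T$, so they contribute at most $\theta h$. The other term in \eqref{eq:h} is symmetric, and thus
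\[
\tfrac12\Delta_Sh\le\tfrac52rx+4ry\theta+2\sqrt r\theta^2+2\theta h.
\]
By \eqref{eq:theta}, $2\theta\le2\sqrt r\theta\le\Delta_S/8$. Moving the last term to the left, we get $h\le CR$, which proves \eqref{eq:spectral}.

\medskip

\noindent\textbf{Step 3: the projections.} By \eqref{eq:PQ} and \eqref{eq:EQ}, we have $Q=(BA)^T+W$, where $W:=E^TPB^T$ satisfies $\|W\|\le\theta$ and $\row{W}\le5\theta\beta$. The matrix $(BA)^T-Q_0$ has its columns in the range of $V$, and its norm is at most $\|Q-Q_0\|+\theta$. Hence
\[
\row{Q-Q_0}\le\beta\bigl(\|Q-Q_0\|+6\theta\bigr)\le C\beta R.
\]
Next, $Q=QQ^T=(BA)^TBA+F'$, where $F':=(BA)^TW^T+WBA+WW^T$. Since $\|BA\|\le\frac54$ and $\row{(BA)^T}\le\frac54\beta$, we have $\|F'\|\le3\theta$ and $\|F'\|_\infty\le19\theta\beta^2$. The matrix $(BA)^TBA-Q_0$ has the form $VM'V^T$, so \eqref{eq:norms} gives
\[
\|Q-Q_0\|_\infty\le\beta^2\bigl(\|Q-Q_0\|+22\theta\bigr)\le C\beta^2R.
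\]
The bounds for the left singular vectors follow by transposing.

\medskip

\noindent\textbf{Step 4: the low rank approximation.} Let $S=[s]$. From $\tilde A_s=P\tilde A=\tilde AQ$ and $A_s=P_0A=AQ_0$ we obtain
\[
\tilde A_s-A_s=PE+(I-P)EQ_0+P(I-P_0)(A-A_s)-(\tilde A-\tilde A_s)(I-Q)Q_0.
\]
By \eqref{eq:spectral}, its norm is at most $2+C(\sigma_{s+1}+\tilde\sigma_{s+1})R$. This is $O(\sigma_sR)$, because $\tilde\sigma_{s+1}\le\sigma_s+1$ and $\sigma_sR\ge1$. Lemma \ref{lem:det} with $A'=A_s$ now gives $\|\tilde A_s-A_s\|_\infty\le C\alpha\beta\sigma_sR$. \qed

\end{document}
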